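\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\fk}[1]{{\mathfrak{#1}}}
\newcommand{\vn}{\mathrm{VN}}
\newcommand{\tto}{\mathrm{II}_1}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\mathrm{PGL}}

\title[Malnormal abelian subgroups]{Malnormal abelian subgroups of linear groups and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G15, 22E40, 22D25}

\begin{document}

\begin{abstract}
Let $\Gamma$ be an infinite finitely generated linear group in characteristic zero. Assume that no finite index subgroup of $\Gamma$ has two commuting nontrivial normal subgroups. Then $\Gamma$ contains a malnormal subgroup $A\cong\bb Z^r$, $r\ge1$. A lattice in a semisimple real algebraic group without compact factors has an infinite proper malnormal subgroup exactly when it is irreducible and centreless, and then $r$ can be any positive real rank of a maximal torus. Torsion and non-uniform lattices are allowed. In each case $\vn(A)$ is a mixing masa with Puk\'anszky invariant $\{\infty\}$.
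\end{abstract}

\maketitle

\section{Introduction}

Call a subgroup $A$ of a group $\Gamma$ \emph{malnormal} when it meets $xAx^{-1}$ trivially for every $x\in\Gamma$ outside $A$. Such a subgroup contains the centralizer of each of its nontrivial elements. Robertson and Steger \cite{RS} found a malnormal copy of $\bb Z^d$ in torsion-free uniform lattices of real rank $d$. Our first theorem needs no assumption of torsion-freeness, of cocompactness, or even of discreteness.

\begin{theorem}\label{main}
Let $\Gamma$ be an infinite finitely generated linear group over a field of characteristic zero. The following are equivalent.
\begin{itemize}
\item[(a)] No finite index subgroup of $\Gamma$ has two nontrivial normal subgroups, distinct or not, which commute with each other.
\item[(b)] Every nontrivial normal subgroup of a finite index subgroup of $\Gamma$ contains an element whose centralizer in $\Gamma$ is a proper malnormal subgroup $A\cong\bb Z^r$, for some $r\ge1$.
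\end{itemize}
When they hold, there are infinitely many such subgroups $A_1,A_2,\dots$ with $xA_ix^{-1}\cap A_j=\{1\}$ for all $x\in\Gamma$ and $i\ne j$.
\end{theorem}

For example, (a) holds for every finitely generated Zariski dense subgroup of a simple algebraic group of adjoint type. For lattices the rank of $A$ can be prescribed.

\begin{theorem}\label{lattice}
Let $G$ be a nontrivial connected semisimple real algebraic group, with $G(\bb R)$ having no compact factors. Let $d$ be its $\bb R$-rank, and let $d_0$ be its absolute rank minus the rank of a maximal compact subgroup. Let $\Gamma$ be any lattice in $G(\bb R)$.
\begin{itemize}
\item[(a)] If $\Gamma$ is irreducible and has trivial centre, then it contains a malnormal subgroup $A\cong\bb Z^r$ for every integer $r$ with $\max(1,d_0)\le r\le d$. If $\Gamma$ is also uniform, no other $r\ge1$ occurs.
\item[(b)] If $\Gamma$ is reducible or has nontrivial centre, then it has no infinite proper malnormal subgroup.
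\end{itemize}
\end{theorem}

Thus $\mathrm{PSL}_n(\bb Z)$ has a malnormal $\bb Z^r$ whenever $\max(1,\lfloor\frac{n-1}2\rfloor)\le r\le n-1$. The main theorem of \cite{RS} is the case of (a) in which $\Gamma$ is torsion-free and uniform and $r=d$. Irreducibility is not listed among its hypotheses, but (b) shows that it must be assumed.

These results have an application to the group von Neumann algebra $\vn(\Gamma)$. Let $\fk A$ be a maximal abelian $\star$-subalgebra (masa) of a $\tto$ factor $\fk M$. The left and right actions of $\fk A$ on $L^2(\fk M)\ominus L^2(\fk A)$ have a commutant of type I. The set of $n$ for which this commutant has a nonzero summand of type $\mathrm I_n$ is the \emph{Puk\'anszky invariant} of $\fk A$. Malnormal subgroups were used in \cite{RS} to obtain masas with invariant $\{\infty\}$, and later by Boutonnet and Carderi \cite{BC} to obtain maximal amenable masas. Popa \cite[Corollary 1.2]{Po} has since shown that every separable $\tto$ factor has a mixing masa with invariant $\{\infty\}$. His construction takes place inside the factor, and it leaves the following question about groups.
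\begin{itemize}
\item[$\bullet$] For which $\Gamma$ does such a masa arise from a malnormal subgroup?
\end{itemize}
An acylindrically hyperbolic group with no nontrivial finite normal subgroup has a malnormal infinite cyclic subgroup, by work of Dahmani, Guirardel and Osin \cite{DGO} and Hull \cite[Corollary 5.7]{Hu}. This covers the case $d=1$ of the existence statement in Theorem \ref{lattice}, but it does not apply to lattices of higher rank. Corollary \ref{puk} provides such masas for all the groups in Theorem \ref{main}(a).

As in \cite{RS}, the subgroup $A$ is the intersection of $\Gamma$ with a generic torus $T$ in the sense of Prasad and Rapinchuk \cite{PR}. Lemmas \ref{approx} and \ref{cones}(a) are versions of their $p$-adic method. The new difficulty is that an element of finite order in $\Gamma$ may lie in $T$, or may act on $T$ by inversion. We exclude the first possibility by a $p$-adic condition, and also the second unless the group has type $A_1$. In type $A_1$ we use a global argument, which plays many conjugates of $T$ against Dirichlet's unit theorem.

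The last argument has classical antecedents. The conjugates come from the involution inverting two given elements of $\PGL_2$, familiar from work of Horowitz \cite{Ho} and J\o rgensen \cite{Jo}. The relation between inverted tori and $2$-torsion in class groups is explained by Sarnak \cite{Sa}. The device of outnumbering the units is used in constructions of large class groups, such as \cite{AI}.

\section{Generic tori}

All fields have characteristic zero. An adjoint semisimple group $G$ is identified with the identity component of $\Aut(\fk g)$, where $\fk g$ is its Lie algebra. The centralizer of a regular semisimple $X\in\fk g$ is a maximal torus $T_X$. An automorphism \emph{inverts} a torus $T$ if it acts on $T$ by $t\mapsto t^{-1}$.

A \emph{cone} in a vector space over a local field $F$ is a nonempty open set stable under $F^\times$. A torus \emph{meets} a cone if the $F$-points of its Lie algebra do. Whenever we write $\exp X$, the element $X$ is small enough that $X$ and $\exp X$ have the same centralizer, and that $\exp X$ has infinite order if $X\ne0$.

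\begin{lemma}\label{approx}
Let $\Lambda$ be a group and $P$ a finite set of primes. For each $p\in P$ let $G_p$ be an adjoint semisimple $\bb Q_p$-group, let $\rho_p:\Lambda\to G_p(\bb Q_p)$ be a homomorphism with bounded Zariski dense image, and let $\Omega_p$ be a cone in $\fk g_p(\bb Q_p)$. Then there is $\gamma\in\Lambda$ such that, for all $p\in P$, we have $\rho_p(\gamma)=\exp X_p$ with $X_p\in\Omega_p$.
\end{lemma}

\begin{proof}
The closure $C_p$ of $\rho_p(\Lambda)$ is a compact $p$-adic Lie group. By Zariski density its Lie algebra is an ideal of $\fk g_p(\bb Q_p)$. If this ideal were proper, then $C_p$ would have finite image in some $\bb Q_p$-simple factor, contradicting density. So $C_p$ is open.

Choose open pro-$p$ subgroups $C_p'\le C_p$ and let $\Lambda'=\bigcap_p\rho_p^{-1}(C_p')$, which has finite index in $\Lambda$. The closure of its image in $\prod_p C_p'$ has open projections. It is the product of these projections, because the primes are distinct. Hence it contains a neighbourhood of the identity. Every cone has points arbitrarily near $0$, and the result follows.
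\end{proof}

If $G$ is split over a field $K$ and $T$ is a maximal $K$-torus, then $\Gal(\bar K/K)$ acts on the character group $X^*(T)$ through the Weyl group $W$. We call $T$ \emph{generic} over $K$ if the image is all of $W$.

\begin{lemma}\label{cones}
Let $G$ be split adjoint semisimple over $\bb Q_p$, and let $U$ be the compact group of automorphisms of $\fk g(\bb Q_p)$ preserving a Chevalley lattice $\fk g(\bb Z_p)$. Each of the following holds for all $X$ in a suitable cone of regular semisimple elements.
\begin{itemize}
\item[(a)] The Galois image for $T_X$ meets a prescribed conjugacy class of $W$.
\item[(b)] The group $U\cap T_X$ is torsion-free.
\item[(c)] No element of $U$ inverts $T_X$, provided that $G$ has a simple factor of rank at least $2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\fk t$ be the split Cartan subalgebra of the Chevalley basis.

(a) Fix $w\in W$, and a cyclic extension $E/\bb Q_p$ of degree equal to the order of $w$, with Galois group generated by $s$. By Hilbert's Theorem 90 there is a regular $Y\in\fk t(E)$ with $s(Y)=w^{-1}Y$. The invariant polynomials take values in $\bb Q_p$ at $Y$. So Kostant's section \cite{Ko} gives $X=hY\in\fk g(\bb Q_p)$ with $h\in G(\bar{\bb Q}_p)$. For any extension $\tilde s$ of $s$, the element $h^{-1}\tilde s(h)$ normalizes $\fk t$ and represents $w$. Thus $T_X$ has the required property. The $G(\bb Q_p)$-conjugates of the regular elements of its Lie algebra form a cone.

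(b) The group $U$ has a torsion-free open normal subgroup, so the nontrivial torsion elements of $U\cap G$ form a compact set. The set of $X$ fixed by none of them is therefore open. It contains the regular nilpotent elements, whose centralizers in the adjoint group are unipotent \cite{Ko}. The regular semisimple elements of this nonempty open set form the required cone.

(c) We first find one Cartan subalgebra on which no element of $U$ acts as $-1$. Say that two subspaces of $\fk g(\bb Q_p)$ are \emph{congruent} if their intersections with $\fk g(\bb Z_p)$ have the same reduction modulo $p$. This relation is preserved by $U$. For a root $\delta$, let $u_\delta$ be the corresponding root homomorphism. The matrix identity
$$\begin{pmatrix}1&t\\0&1\end{pmatrix}=\begin{pmatrix}0&1\\-1&t^{-1}\end{pmatrix}\begin{pmatrix}t^{-1}&0\\0&t\end{pmatrix}\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}$$
shows that, for $|t|_p>1$,
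\begin{equation}\label{sl2}
u_\delta(t)=\kappa_\delta(t)\,\delta^\vee(t^{-1})\,u_{-\delta}(t^{-1}).
\end{equation}
Here $\kappa_\delta(t)\in U$ agrees modulo $p$ with a representative of the reflection $s_\delta$.

Choose simple roots $\alpha,\beta$ with $\langle\alpha,\beta^\vee\rangle=-e<0$, and put
$$g=u_\beta(p^{-1})\,u_\alpha(1).$$
Let $\fk b_1$ be the standard Borel subalgebra, let $\fk b_2=s_\alpha\fk b_1$, and let $\fk b_1^-,\fk b_2^-$ be their opposites. An automorphism acting as $-1$ on $g\fk t$ carries the pair $(g\fk b_1,g\fk b_2)$ to the pair $(g\fk b_1^-,g\fk b_2^-)$. We show that the second pair is congruent and the first is not.

Let $Q$ and $Q^-$ be the standard and opposite parabolic subgroups with Levi roots $\pm\alpha$. The element $u_\beta(p^{-1})$ lies in the unipotent radical of $Q$, so it fixes every Borel subalgebra of $\operatorname{Lie}Q$. Hence $g\fk b_i=u_\alpha(1)\fk b_i$ for $i=1,2$. These are not congruent, since $u_\alpha(1)\in U$ and $\fk b_1,\fk b_2$ are not congruent.

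In the same way $u_{-\beta}(p)$ fixes every Borel subalgebra of $\operatorname{Lie}Q^-$. Also $u_\alpha(1)$ fixes $\fk b_2^-$. Writing $\kappa=\kappa_\beta(p^{-1})$, we obtain from (\ref{sl2})
$$g\fk b_1^-=\kappa\,\beta^\vee(p)u_\alpha(1)\fk b_1^-=\kappa\,u_\alpha(p^{-e})\fk b_1^-=\kappa\,\kappa_\alpha(p^{-e})\fk b_1^-,\qquad g\fk b_2^-=\kappa\, s_\alpha\fk b_1^-.$$
These are congruent. So no element of $U$ acts as $-1$ on $g\fk t$.

Now choose a regular $X\in g\fk t$ outside the $(-1)$-eigenspace of every automorphism of the root system other than $-1$. Then $-X\notin UX$. Since $U$ is compact, the regular semisimple $X$ with $-X\notin UX$ form a cone, and this cone has the required property.
\end{proof}

For the rest of this section, $K$ is a finitely generated field and $G=G_1\times\dots\times G_l$ is a nontrivial split adjoint $K$-group with simple factors $G_i$. We use Cassels' embedding theorem \cite{Ca}: given finitely many elements of $K^\times$, for infinitely many primes $p$ there is an embedding $K\to\bb Q_p$ taking them to units.

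\begin{proposition}\label{local}
Let $\Theta\le\Aut(\fk g)(K)$ be finitely generated and let $P_0$ be a finite set of primes. There is a nonempty finite set $P$ of primes, disjoint from $P_0$, and for each $p\in P$ an embedding $K\to\bb Q_p$ making $\Theta$ bounded and a cone $\Omega_p\subset\fk g(\bb Q_p)$ of regular semisimple elements, with the following property. If a maximal $K$-torus $T$ meets every $\Omega_p$, then
\begin{itemize}
\item[(1)] $T$ is generic over $K$;
\item[(2)] $\Theta\cap T$ is torsion-free;
\item[(3)] no element of $\Theta$ inverts $T$, unless every $G_i$ has type $A_1$.
\end{itemize}
\end{proposition}

\begin{proof}
By Cassels' theorem there are infinitely many $p$ with an embedding carrying $\Theta$ into $U$. Use a different prime for each conjugacy class in Lemma \ref{cones}(a), one for (b), and one for (c) when it applies. The Galois image for $T$ then meets every conjugacy class of $W$. By Jordan's lemma it equals $W$.
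\end{proof}

For $\Gamma\le\Aut(\fk g)(K)$ write $\Gamma^0=\Gamma\cap G$. Call $\Gamma$ \emph{admissible} if it is finitely generated, $\Gamma^0$ is Zariski dense in $G$, and each projection $\Gamma^0\to G_i$ is injective.

\begin{lemma}\label{criterion}
Let $\Gamma$ be admissible and let $T$ be generic over $K$. Assume that $A=\Gamma\cap T$ is torsion-free and that no element of $\Gamma$ inverts $T$. Then $A$ is malnormal in $\Gamma$ and is free abelian of finite rank. Moreover $Z_G(a)^\circ=T$ for each nontrivial $a\in A$.
\end{lemma}

\begin{proof}
Write $T=\prod T_i$ with $T_i\le G_i$. The spaces $X^*(T_i)\otimes\bb Q$ are absolutely irreducible and pairwise non-isomorphic $W$-modules. In particular $T_i$ has no proper nontrivial $K$-subtorus. If $a\in A$ is nontrivial, then each component $a_i$ has infinite order, so it generates a Zariski dense subgroup of $T_i$. No root is therefore trivial on $a$, and $Z_G(a)^\circ=T$.

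Suppose that $x\in\Gamma$ and $xax^{-1}\in A$ for such an $a$. Then $x$ normalizes $T$. Since $x$ is defined over $K$, its action on $X^*(T)$ commutes with the Galois action, and so with $W$. By Schur's lemma $x$ acts on each $T_i$ by $t\mapsto t^{\epsilon_i}$, where $\epsilon_i=\pm1$. The element $xax^{-1}a^{-\epsilon_1}$ of $\Gamma^0$ has trivial first component, so it is trivial. Hence all the $\epsilon_i$ are equal. By hypothesis they are not $-1$. Thus $x$ centralizes $T$. The centralizer of $T$ in $\Aut(\fk g)$ is $T$, so $x\in A$.

Finally, $\Gamma$ has matrix entries in a finitely generated ring. After adjoining the entries of a matrix diagonalizing $T$ and of its inverse, we embed $A$ in a finite power of the unit group of a finitely generated domain. That group is finitely generated \cite[Chapter 2, \S7]{La}.
\end{proof}

\section{Tori in groups of type $A_1$}\label{A1}

In this section we find a substitute for Lemma \ref{cones}(c) in type $A_1$. Let $k$ be a number field and $H$ a $k$-form of $\PGL_2$. Then $H(k)=D^\times/k^\times$ for a quaternion algebra $D$, and $\fk h(k)$ is the space of pure quaternions. Let $\Delta\le H(k)$ be finitely generated.

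Fix an order in $D$. For almost all finite places $v$, its completion is a matrix algebra over the valuation ring, and so determines a vertex $x_v$ in the Bruhat--Tits tree of $H(k_v)\cong\PGL_2(k_v)$. Each element of $H(k)$ fixes almost all $x_v$. Choose a finite set $S$ of primes, containing $2$, such that $x_v$ is defined and fixed by $\Delta$ for every finite place $v$ not above $S$. Call these places \emph{good}.

Let $n$ be the number of places which are archimedean or above $S$. Fix an odd prime $m$ unramified in $k$, and put
$$N=m^{2n}.$$
The Galois closure of $k$ is linearly disjoint from the $m$-th cyclotomic field. By Chebotarev's theorem, there are infinitely many good places $v$ with $k_v=\bb Q_p$ and $p\equiv-1\pmod m$. Call these places \emph{special}.

A sequence $\tau_0=1,\tau_1,\tau_2,\dots$ in $H(k)$ is \emph{spreading} if, for each index $j\ge1$, there is a special place $v_j$ such that $x_{v_j}$ is fixed by $\tau_0,\dots,\tau_{j-1}$ and is moved a distance $2$ by $\tau_j$. The places $v_j$ are then distinct. Every finite spreading sequence can be extended, because $H(k)$ is dense in each $H(k_v)$.

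\begin{lemma}\label{tree}
Let $p\equiv-1\pmod m$ be an odd prime, and let $x,y$ be vertices at distance $2$ in the tree of $\PGL_2(\bb Q_p)$. There is a cone in $\fk{sl}_2(\bb Q_p)$ such that every maximal torus $T$ meeting it is anisotropic and has the following property. If $\sigma,\sigma'\in\PGL_2(\bb Q_p)$ invert $T$, with $\sigma x=x$ and $\sigma'y=y$, then $\sigma'\sigma^{-1}$ is not an $m$-th power in $T(\bb Q_p)$.
\end{lemma}

\begin{proof}
Choose coordinates in which the midpoint $o$ of $x$ and $y$ is the standard vertex. Its neighbours form $\bb P^1(\bb F_p)$. Take $\bar X\in\fk{sl}_2(\bb F_p)$ with irreducible characteristic polynomial. The cyclic group $C=\bb F_p[\bar X]^\times/\bb F_p^\times$, of order $p+1$, acts simply transitively on the neighbours. Since $\PGL_2(\bb F_p)$ is $2$-transitive, we may conjugate $\bar X$ so that $y=cx$ for a generator $c$ of $C$.

Let the cone consist of the nonzero multiples of the lifts of $\bar X$ to $\fk{sl}_2(\bb Z_p)$. If $T$ meets it, then $T(\bb Q_p)$ fixes $o$ and acts on its neighbours through a surjection onto $C$. In particular $T$ is anisotropic and fixes no other vertex. So $\sigma$ and $\sigma'$ fix $o$ and invert $C$. The element $t=\sigma'\sigma^{-1}$ centralizes $T$, and hence lies in $T(\bb Q_p)$. Its image $\bar t\in C$ satisfies
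$$cx=\sigma'cx=t\sigma cx=\bar t\,c^{-1}x.$$
Thus $\bar t=c^2$. This is not an $m$-th power in $C$, because the odd prime $m$ divides $p+1$.
\end{proof}

\begin{proposition}\label{global}
Let $\tau_0,\dots,\tau_N$ be a spreading sequence. There is a nonempty finite set $V$ of good places, and for each $v\in V$ a cone $\Omega_v\subset\fk h(k_v)$ of regular semisimple elements, with the following property. If a maximal $k$-torus $T$ meets every $\Omega_v$, then for some $i$ no element of $\Delta$ inverts $\tau_i^{-1}T\tau_i$.
\end{proposition}

\begin{proof}
Let $V$ be the set of good $v$ such that some $\tau_i$ moves $x_v$. For $v=v_j$, let $\Omega_v$ be the cone of Lemma \ref{tree} for the vertices $x_v$ and $\tau_jx_v$. For the other $v\in V$, let $\Omega_v$ consist of all regular semisimple $X$ with $T_X$ anisotropic over $k_v$. Suppose that $T$ meets these cones. Then $T(k_v)$ is compact for all $v\in V$, and $T(k)=E^\times/k^\times$ for a quadratic field extension $E/k$.

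Let $\mathcal U$ be the group of those $t\in T(k)$ which generate a bounded subgroup of $T(k_v)$ for every good $v$. The map $t\mapsto t/\bar t$, where the bar is conjugation in $E/k$, embeds $\mathcal U$ in the group of $S$-units of $E$. At most $2n$ places of $E$ are archimedean or above $S$. By Dirichlet's theorem $\mathcal U$ is generated by $2n$ elements, so
\begin{equation}\label{units}
\#(\mathcal U/\mathcal U^m)\le N.
\end{equation}
Note that this bound does not depend on $V$.

Suppose that, for every $i$, some $\delta_i\in\Delta$ inverts $\tau_i^{-1}T\tau_i$. Then $\sigma_i=\tau_i\delta_i\tau_i^{-1}$ inverts $T$, and it fixes $\tau_ix_v$ for every good $v$. The element $\sigma_i\sigma_0^{-1}$ lies in $T(k)$. It is bounded at $v\in V$ because $T(k_v)$ is compact, and at the other good places because it fixes $x_v$. So the $N+1$ elements $\sigma_i\sigma_0^{-1}$ belong to $\mathcal U$.

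By (\ref{units}) there are $i<j$ such that $\sigma_j\sigma_i^{-1}$ is an $m$-th power in $T(k)$. But $\sigma_i$ fixes $\tau_ix_{v_j}=x_{v_j}$, and $\sigma_j$ fixes $\tau_jx_{v_j}$. This contradicts Lemma \ref{tree}.
\end{proof}

\section{Malnormal abelian subgroups of linear groups}

We now prove Theorem \ref{main}, beginning with a reformulation of its hypothesis.

\begin{lemma}\label{structure}
An infinite finitely generated linear group $\Gamma$ in characteristic zero satisfies condition (a) of Theorem \ref{main} if and only if it is isomorphic to an admissible group.
\end{lemma}

\begin{proof}
Let $\Gamma$ be admissible, and let $\Lambda$ be a nontrivial normal subgroup of a finite index subgroup $\Gamma'$. If $\Lambda\cap\Gamma^0$ were trivial, then $\Lambda$ would centralize the Zariski dense subgroup $\Gamma'\cap\Gamma^0$ of $G$, which is impossible. So the Zariski closure of $\Lambda\cap\Gamma^0$ is a normal subgroup of $G$ with nontrivial projection to every factor. Therefore
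\begin{equation}\label{dense}
\Lambda\cap\Gamma^0\ \text{ is Zariski dense in } G.
\end{equation}
It follows that $\Lambda$ has trivial centralizer, which proves (a).

Conversely, assume (a). Then a finite index subgroup of $\Gamma$ has no nontrivial normal subgroup which is solvable or finite, and any two of its nontrivial normal subgroups intersect nontrivially. Let $L$ be the Zariski closure of $\Gamma$ over an algebraically closed field, and let $G$ be the adjoint group of the quotient of $L^\circ$ by its radical. The kernel of the conjugation map $\Gamma\to\Aut(\fk g)$ meets $L^\circ$ in a solvable group. So it is finite, and hence trivial. Also $\Gamma^0$ is Zariski dense in $G$.

The kernels of the projections $\Gamma^0\to G_i$ have trivial intersection, so one of them is trivial. The set of indices with trivial kernel is $\Gamma$-invariant, and we discard the other factors. This may enlarge $\Gamma^0$ by a finite index. The kernels of the action of $\Gamma$, and of the remaining projections, are then finite, and so they are trivial. Let $K$ be the field generated by the matrix entries of $\Gamma$ in a Chevalley basis.
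\end{proof}

\begin{proposition}\label{existence}
Let $\Gamma\le\Aut(\fk g)(K)$ be admissible, and let $\Lambda$ be a nontrivial normal subgroup of a finite index subgroup of $\Gamma^0$. Then there is a torus $T$ satisfying the hypotheses of Lemma \ref{criterion}, with $\Lambda\cap T\ne\{1\}$.
\end{proposition}

\begin{proof}
By (\ref{dense}), $\Lambda$ is Zariski dense in $G$. Suppose first that some $G_i$ has rank at least $2$. Apply Proposition \ref{local} with $\Theta=\Gamma$. Lemma \ref{approx} gives $\gamma\in\Lambda$ with $\gamma=\exp X_p$, $X_p\in\Omega_p$, under each of the embeddings. Then $T=Z_G(\gamma)^\circ$ is a maximal $K$-torus which contains $\gamma$ and meets every $\Omega_p$, as required.

From now on $G=\PGL_2\times\dots\times\PGL_2$. To use Proposition \ref{global} we need a torus all of whose conjugates $\tau_i^{-1}T\tau_i$ contain nontrivial elements of the group.

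\smallskip\noindent\emph{Step 1: specialization.}
Let $\Gamma_1\ge\Gamma^0$ be the stabilizer in $\Gamma$ of the first factor. Its action on that factor gives a homomorphism $\Gamma_1\to\PGL_2(R)$, for some finitely generated subring $R$ of $K$. A proper algebraic subgroup of $\PGL_2$ lies in a Borel subgroup or in the normalizer of a torus, or is one of the groups $\mathrm{Alt}_4$, $\mathrm{Sym}_4$, $\mathrm{Alt}_5$. So the law
$$\bigl[[g_1^{60},g_2^{60}],[g_3^{60},g_4^{60}]\bigr]=1$$
holds in every proper algebraic subgroup. It fails in $\PGL_2$, and hence in the image of $\Lambda$. By the Nullstellensatz, some ring homomorphism $R\to\bar{\bb Q}$ preserves this failure. We obtain $\rho:\Gamma_1\to\PGL_2(\bar{\bb Q})$ with $\rho(\Lambda)$ Zariski dense.

Put $\Delta=\rho(\Gamma_1)$, and let $k$ be the number field generated by the traces of $\Delta$ in the adjoint representation. By Vinberg's theorems \cite{Vi}, $\Delta\le H(k)$ for a $k$-form $H$ of $\PGL_2$, and every finite index subgroup of $\Delta$ has the same trace field $k$.

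Let $\mathbf H$ be the restriction of scalars of $H$ from $k$ to $\bb Q$. Over $\bar{\bb Q}$ it is a product of copies of $\PGL_2$, indexed by the embeddings of $k$. The identity component of the Zariski closure of $\Delta$ in $\mathbf H$ maps onto each copy. If it were a proper subgroup, then by Goursat's lemma two of its projections would differ by an automorphism of $\PGL_2$. Two distinct embeddings of $k$ would then agree on the traces of a finite index subgroup, which is impossible. So $\Delta$ is Zariski dense in $\mathbf H$. The closure of $\rho(\Lambda)$ is thus a nontrivial normal $\bb Q$-subgroup of the $\bb Q$-simple group $\mathbf H$, and so it equals $\mathbf H$.

Call a subgroup of $\Lambda$ \emph{large} if it is Zariski dense in $G$ and its image under $\rho$ is Zariski dense in $\mathbf H$. We use the notation of Section \ref{A1} for $\Delta$. For $p\notin S$, the group $\Delta$ is bounded in $\mathbf H(\bb Q_p)=\prod_{v|p}H(k_v)$.

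\smallskip\noindent\emph{Step 2: a chain of subgroups.}
We construct large subgroups $\Lambda=\Lambda_0\ge\Lambda_1\ge\dots\ge\Lambda_N$, a spreading sequence $\tau_0,\dots,\tau_N$, and elements $\eta_0=1,\eta_1,\dots,\eta_N$ of $G(K)$, such that
\begin{equation}\label{chain}
\eta_j^{-1}\gamma\eta_j\in\Lambda_j\quad\text{and}\quad\rho(\eta_j^{-1}\gamma\eta_j)=\tau_j^{-1}\rho(\gamma)\tau_j\qquad(\gamma\in\Lambda_j).
\end{equation}

We use the following fact about a quaternion algebra. Let $a,b$ be invertible, with pure parts $a_0,b_0$, and suppose that $z=ab-ba=[a_0,b_0]$ is invertible. Since $a_0^2$ and $b_0^2$ are scalars, $z$ anticommutes with $a_0$ and $b_0$. So, modulo scalars, $z$ is an involution which inverts both $a$ and $b$. In a matrix algebra, $z$ is invertible unless $a$ and $b$ have a common eigenvector over the algebraic closure.

Suppose that the construction has been made up to $j-1$. Choose a special place $v$, with $k_v=\bb Q_p$, such that $\tau_0,\dots,\tau_{j-1}$ fix $x_v$. In coordinates where $x_v$ is the standard vertex, the bracket
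$$\left[\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\begin{pmatrix}0&1\\-p^2&0\end{pmatrix}\right]=\begin{pmatrix}0&1\\p^2&0\end{pmatrix}$$
is invertible and moves $x_v$ a distance $2$. Hence there are two cones in $\fk h(k_v)$ such that the same is true of $[X,Y]$, for every $X$ in the first and $Y$ in the second. Regard them as cones in the Lie algebra of $\mathbf H(\bb Q_p)$, with no condition at the other places above $p$.

Choose two further primes $q\notin S$ and $q'$, with an embedding $K\to\bb Q_{q'}$ making $\Gamma$ bounded. A semisimple Lie algebra is generated by two elements \cite{Ku}, and generation is a Zariski open condition. So the Lie algebra of $\mathbf H(\bb Q_q)$ has two cones such that any element of the first and any element of the second generate it. The same holds for $G(\bb Q_{q'})$.

Apply Lemma \ref{approx} to $\Lambda_{j-1}$ at the primes $p,q,q'$, once with the first cones and once with the second. This gives $a,b\in\Lambda_{j-1}$. Put $\Lambda_j=\langle a,b\rangle$. An algebraic subgroup containing $\exp X$ has $X$ in its Lie algebra, so the conditions at $q$ and $q'$ show that $\Lambda_j$ is large.

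Lift $\rho(a)$ and $\rho(b)$ to $D^\times$. Their pure parts are nonzero $k_v$-multiples of their logarithms at $v$. The bracket of the lifts therefore defines an element $\tau_j\in H(k)$ which moves $x_v$ a distance $2$ and inverts $\rho(a)$ and $\rho(b)$. In each factor of $G$, the components of $a$ and $b$ generate a Zariski dense subgroup. So the same construction, applied in each factor, gives $\eta_j\in G(K)$ inverting $a$ and $b$. Now (\ref{chain}) holds for $\gamma=a,b$, and hence for all $\gamma\in\Lambda_j$.

\smallskip\noindent\emph{Step 3: choice of the torus.}
Take $V$ and the cones $\Omega_v$ from Proposition \ref{global}, and let $P_0$ be the set of primes below $V$. Apply Proposition \ref{local} to $P_0$ and $\Theta=\langle\Gamma,\eta_1,\dots,\eta_N\rangle$. Then apply Lemma \ref{approx} to $\Lambda_N$, using $G$ at the primes of $P$ and $\mathbf H$ at the primes of $P_0$. We obtain $\gamma\in\Lambda_N$, with $\gamma$ and $\rho(\gamma)$ of infinite order, such that:
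\begin{itemize}
\item[$\bullet$] $\gamma$ lies in a generic torus $T'$ of $G$ with $\Theta\cap T'$ torsion-free;
\item[$\bullet$] $\rho(\gamma)$ lies in a maximal $k$-torus $T''$ of $H$ meeting every $\Omega_v$.
\end{itemize}
By Proposition \ref{global} there is an index $i$ such that no element of $\Delta$ inverts $\tau_i^{-1}T''\tau_i$.

Put $T=\eta_i^{-1}T'\eta_i$ and $\gamma'=\eta_i^{-1}\gamma\eta_i$. The torus $T$ is generic, and $\Gamma\cap T\le\eta_i^{-1}(\Theta\cap T')\eta_i$ is torsion-free. By (\ref{chain}), $\gamma'$ is a nontrivial element of $\Lambda\cap T$. Suppose that $x\in\Gamma$ inverts $T$. Then $x$ preserves each factor of $G$, so $x\in\Gamma_1$. Hence $\rho(x)\in\Delta$ inverts $\rho(\gamma')=\tau_i^{-1}\rho(\gamma)\tau_i$. This element generates a Zariski dense subgroup of the one-dimensional torus $\tau_i^{-1}T''\tau_i$, which contradicts the choice of $i$.
\end{proof}

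\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). By Lemma \ref{structure} we may take $\Gamma$ to be admissible. Let $\Lambda$ be a nontrivial normal subgroup of a finite index subgroup. By (\ref{dense}), Proposition \ref{existence} applies to $\Lambda\cap\Gamma^0$. Lemma \ref{criterion} then gives a malnormal subgroup $A=\Gamma\cap T\cong\bb Z^r$ containing a nontrivial $a\in\Lambda$. It is the centralizer of $a$, and it is proper because $\Gamma$ is not abelian. This proves (b).

Suppose that $A_1,\dots,A_s$ have been found in this way. Enlarge $K$ so that their tori split, and construct $A_{s+1}$ over the new field. Its torus is generic, so it is not conjugate under $\Aut(\fk g)(K)$ to any of the earlier tori. Each nontrivial element of $A_j$ determines its torus, by Lemma \ref{criterion}. So no conjugate of $A_{s+1}$ meets an earlier $A_j$ nontrivially, and the last assertion of the theorem follows by induction.

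Assume (b), and let $\Lambda,\Lambda'$ be commuting nontrivial normal subgroups of a finite index subgroup $\Gamma'$. Take $a\in\Lambda$ with proper malnormal centralizer $A$. Then $\Lambda'\le A$. Since $\Gamma'$ normalizes $\Lambda'$, malnormality gives $\Gamma'\le A$. But a malnormal subgroup of finite index in an infinite group is the whole group. This contradiction proves (a).
\end{proof}

\begin{remark}
Finite generation cannot be dropped. The group $\PGL_2(\bb Q)$ satisfies (a), but each of its elements is conjugate to its inverse, so it has no malnormal $\bb Z^r$ with $r\ge1$. On the other hand, (a) is not necessary for the existence of a single malnormal abelian subgroup: the factor $\bb Z$ is malnormal in $\bb Z^2\rtimes\bb Z$ when it acts by a hyperbolic matrix. We do not treat positive characteristic.
\end{remark}

\section{Malnormal abelian subgroups of lattices}

This section contains the proof of Theorem \ref{lattice}. We use the standard facts that $\Gamma$ is finitely generated and Zariski dense \cite{Mar,Rag}. We also use the fact that the $\bb R$-ranks of the maximal $\bb R$-tori of $G$ are exactly the integers from $d_0$ to $d$, which follows from the theory of Cayley transforms \cite[Chapter VI, \S7]{Kn}.

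If $\Gamma$ has a nontrivial central element $z$, then any nontrivial malnormal subgroup contains $z$, and hence contains $\Gamma$. So assume that the centre is trivial. Then $\Gamma$ embeds as a lattice in the adjoint group, and we may take $G$ to be adjoint.

Suppose that $\Gamma$ is reducible. It then has a finite index subgroup $\Gamma_1\times\Gamma_2$ with both factors infinite. An infinite malnormal subgroup $A$ contains a nontrivial element $(a_1,a_2)$ of this product, say with $a_1\ne1$. Taking centralizers, we find in turn that $A$ contains $(a_1,1)$, then $\Gamma_2$, and then $\Gamma_1$. So $A$ has finite index and $A=\Gamma$. This proves (b).

Now let $\Gamma$ be irreducible, and suppose first that $d=1$. Then $G$ is either absolutely simple or the restriction of scalars of $\PGL_2$ from $\bb C$ to $\bb R$. In either case $\Gamma\le G(\bb C)$ is admissible over a suitable field. Proposition \ref{existence} and Lemma \ref{criterion} give a nontrivial torsion-free malnormal subgroup $A=\Gamma\cap T$. The torus $T=Z_G(a)^\circ$ is defined over $\bb R$ and has $\bb R$-rank at most $1$. As $A$ is discrete in $T(\bb R)$, it is infinite cyclic.

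Suppose next that $d\ge2$. By Margulis' arithmeticity theorem \cite[Chapter IX]{Mar}, there are a number field $k$ and an absolutely simple adjoint $k$-group $H$ such that $G(\bb R)$ is the product of the noncompact groups $H(k_v)$, $v$ archimedean, and $\Gamma$ is commensurable with $H(\mathcal O_k)$. Since $H$ is adjoint, $\Gamma\le H(k)$ \cite{Bo}. Thus $\Gamma$ is admissible over a finite extension $K$ of $k$ which splits $H$.

Fix $r$ with $\max(1,d_0)\le r\le d$. Choose maximal $k_v$-tori $C_v$ of $H$, for $v$ archimedean, whose $k_v$-ranks add up to $r$. We impose three finite families of conditions on $X\in\fk h(k)$.
\begin{itemize}
\item[(1)] For archimedean $v$, the element $X$ is $H(k_v)$-conjugate to a regular element of the Lie algebra of $C_v$.
\item[(2)] If $H$ has type $A_1$, choose a spreading sequence $\tau_0,\dots,\tau_N$ for $\Delta=\Gamma$, and require $X\in\Omega_v$ for $v\in V$, as in Proposition \ref{global}. Otherwise put $N=0$, $\tau_0=1$ and $V=\emptyset$.
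\item[(3)] Apply Proposition \ref{local} over $K$ to $\Theta=\langle\Gamma,\tau_0,\dots,\tau_N\rangle$ and the set $P_0$ of primes below $V$. Require $X\in\Omega_p$ for $p\in P$.
\end{itemize}
Each embedding $K\to\bb Q_p$ in (3) determines a place of $k$ with completion $\bb Q_p$. So these are nonempty open conditions at distinct places of $k$. By weak approximation in the vector space $\fk h(k)$, some $X$ satisfies them all.

By Propositions \ref{local} and \ref{global}, one of the tori $T=\tau_i^{-1}T_X\tau_i$ satisfies the hypotheses of Lemma \ref{criterion}. So $A=\Gamma\cap T$ is malnormal and free abelian. It is commensurable with $T(\mathcal O_k)$. By the unit theorem for tori \cite[\S4.5]{PlR}, its rank is
$$\sum_{v\mid\infty}\operatorname{rank}_{k_v}T-\operatorname{rank}_kT.$$
The sum equals $r$ by (1). The last term vanishes, because $T$ is generic over $K$ and hence anisotropic. Thus $A\cong\bb Z^r$.

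Finally, let $\Gamma$ be uniform and let $A\cong\bb Z^r$ be malnormal, with $r\ge1$. Take a nontrivial $a\in A$. It is semisimple, so $Z=Z_G(a)$ is reductive and contains a maximal $\bb R$-torus of $G$. Let $s$ be the $\bb R$-rank of that torus, so that $d_0\le s\le d$. The group $A=\Gamma\cap Z$ is a uniform lattice in $Z(\bb R)$ \cite[Lemma 1.14]{Rag}. Hence $Z(\bb R)$ is amenable, and the derived group of $Z^\circ$ is anisotropic. So $Z(\bb R)$ has a closed cocompact subgroup isomorphic to $\bb R^s$. Comparing degrees of growth gives $r=s$, and Theorem \ref{lattice} is proved.

\section{The Puk\'anszky invariant}

We quote the following from \cite[Proposition 3.6]{RS0}; see also \cite[Theorem 4.1]{SS}.

\begin{proposition}\label{count}
Let $A$ be a malnormal abelian subgroup of a countable group $\Gamma$, with $\vn(A)$ a masa of $\vn(\Gamma)$. Then its Puk\'anszky invariant is $\{n\}$, where $n$ is the number of double cosets $AxA$ other than $A$.
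\end{proposition}

\begin{corollary}\label{puk}
Let $\Gamma$ satisfy the hypotheses and condition (a) of Theorem \ref{main}. Then $\vn(\Gamma)$ is a $\tto$ factor containing infinitely many mixing masas $\vn(A_j)$, with $A_j\le\Gamma$ and Puk\'anszky invariant $\{\infty\}$, no two of which are unitarily conjugate. If $\Gamma$ is a lattice as in Theorem \ref{lattice}(a), there is such a masa $\vn(A)$ with $A\cong\bb Z^r$ for each $r$ listed there.
\end{corollary}

\begin{proof}
In both cases we may take $\Gamma$ to be admissible. An element with finite conjugacy class centralizes a Zariski dense subgroup of $G$, so it is trivial. Hence $\vn(\Gamma)$ is a $\tto$ factor.

Let $A=\Gamma\cap T$ be one of the malnormal subgroups constructed above. It acts freely by conjugation on $\Gamma-A$, so $\vn(A)$ is a masa. To count double cosets we compare dimensions, as in \cite{RS}. The Zariski closure of $AxA$ has dimension at most $2\dim T$, whereas $\dim G\ge3\dim T$. Since $\Gamma^0$ is Zariski dense in $G$, there are infinitely many double cosets, and Proposition \ref{count} gives the invariant $\{\infty\}$.

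By \cite[2.5.3 and 2.6.3]{Po}, malnormality of $A$ implies that $\vn(A)$ is mixing. By the same results, the triviality of all the intersections $xA_ix^{-1}\cap A_j$ implies that there is no nonzero intertwiner between $\vn(A_i)$ and $\vn(A_j)$. In particular these masas are not unitarily conjugate.
\end{proof}

\begin{remark}
The existence of mixing masas with invariant $\{\infty\}$ in these factors is already contained in \cite{Po}. What Corollary \ref{puk} adds is that they can be generated by subgroups of $\Gamma$.
\end{remark}

\end{document}
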